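\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\crit}{\frac{n-1}{n}}
\newcommand{\tn}{\tilde\nabla}

\title[A short proof of the coarea formula for the Jacobian]{A short proof of the coarea formula and chain rule for Jacobians of fractional Sobolev maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the weak coarea formula and chain rule of Gladbach and Olbermann for the distributional Jacobian of a map $u\in W^{s,p}(\Omega;\R^n)$, $s>\crit$, $sp>n-1$. We regularize the projection onto the sphere and leave $u$ unchanged, which turns the theorem into the convergence of the mollifications of one finite measure. No degree theory, Sard's theorem, classical coarea formula or analysis of level sets is needed. The same measure yields the strong and the H\"older versions of the formulae.
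\end{abstract}

\maketitle

\section{Setting and statement of main result}

Throughout, $\Omega$ is a smooth bounded open subset of $\R^n$, $n\geq2$. For $0<s<1$ and $1\leq p<\infty$, the space $W^{s,p}(\Omega;\R^n)$ carries the norm $\|u\|_{L^p}+[u]_{W^{s,p}}$, where
\[
[u]_{W^{s,p}}^p\coloneqq\int_{\Omega\times\Omega}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\dd x\dd y\,,
\]
and $W^{s,\infty}$ stands for $C^{0,s}$. We abbreviate
\[
X\coloneqq W^{\crit,n}(\Omega;\R^n)\,.
\]
Brezis and Nguyen \cite{BN} showed that for $\psi\in C^1_c(\Omega)$, the functional $v\mapsto\int_\Omega\psi\det\nabla v\dd x$ extends continuously from the dense subspace $C^1(\overline\Omega;\R^n)$ to $X$. The extension $\langle Jv,\psi\rangle$ defines the \emph{distributional Jacobian} of $v$.

For $a\in\R^n$ put $u^a\coloneqq(u-a)/|u-a|$, and let $\omega_n$ be the volume of the unit ball. Our purpose is to give a simple proof of the main theorem of Gladbach and Olbermann \cite[Theorem 1]{GO}.

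\begin{theorem}[Weak coarea formula and chain rule]\label{thm:weak}
Suppose that $u\in W^{s,p}(\Omega;\R^n)$ with $s\in(\crit,1)$ and $sp\in(n-1,\infty]$. Then $u^a\in X$ for almost every $a\in\R^n$. If $Ju$ is defined, that is, if $u\in X$, then for every $\psi\in C^1_c(\Omega)$ the function $a\mapsto\langle Ju^a,\psi\rangle$ is integrable, and:
\begin{itemize}
\item[(i)] (Weak coarea formula)
\[
\langle Ju,\psi\rangle=\frac1{\omega_n}\int_{\R^n}\langle Ju^a,\psi\rangle\dd a\,.
\]
\item[(ii)] (Weak chain rule) For every globally Lipschitz $F\in C^1(\R^n;\R^n)$,
\begin{equation}\label{eq:chain}
\langle J(F\circ u),\psi\rangle=\frac1{\omega_n}\int_{\R^n}\det\nabla F(a)\,\langle Ju^a,\psi\rangle\dd a\,.
\end{equation}
\end{itemize}
If $u$ is bounded, then $u\in X$ and \eqref{eq:chain} holds for every $F\in C^1(\R^n;\R^n)$.
\end{theorem}

\begin{remark}\label{rem:hyp}
The conditions that $u\in X$ and that $F$ be Lipschitz are not displayed in \cite[Theorem 1]{GO}, but both are used in its proof. Without them the left hand sides need not exist. The first is automatic if $s-\frac np\geq-\frac1n$, in particular if $p\geq n$; but on the unit disk, $(|x|^{-1/2},0)$ lies in $W^{3/4,3/2}$ and not in $X\subset L^4$. As for the second, if $u$ is unbounded and $F$ grows fast enough, then $F\circ u\notin L^1$. No meaningful case is lost: we show in the appendix that \eqref{eq:chain} holds without either condition as soon as its two sides exist.
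\end{remark}

\begin{remark}
The first assertion of the theorem fails if one only assumes $u\in X$. Detaille \cite[Theorem 1.3]{Det} constructs a bounded $u\in X$ on the unit ball with $u^a\notin X$ whenever $|a|<1$.
\end{remark}

The other two theorems of \cite{GO} are by-products of our proof. We write $|T|_{TV}$ for the supremum of $\langle T,\psi\rangle$ over all $\psi\in C^1_c(\Omega)$ with $|\psi|\leq1$, and identify $T$ with a measure when this number is finite.

\begin{theorem}[Strong coarea formula and chain rule]\label{thm:strong}
Suppose that $u\in C^0\cap W^{\frac n{n+1},n+1}(\Omega;\R^n)$ and $|Ju|_{TV}<\infty$. Then:
\begin{itemize}
\item[(i)] $Ju^a$ is a finite measure for almost every $a$, and $|Ju|_{TV}=\frac1{\omega_n}\int_{\R^n}|Ju^a|_{TV}\dd a$.
\item[(ii)] For every globally Lipschitz $F\in C^1(\R^n;\R^n)$, the distribution $J(F\circ u)$ is the finite measure $\det\nabla F(u)\,Ju$.
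\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:holder}
Suppose that $u\in C^{0,\alpha}(\Omega;\R^n)$ with $\alpha\in(\crit,1)$, that $F\in C^1(\R^n;\R^n)$, and that $E\Subset\Omega$ has finite perimeter. Then \eqref{eq:chain} holds for $\psi=\chi_E$.
\end{theorem}

The pairings with $\chi_E$ are defined by mollification, see Section \ref{sec:holder}.

\medskip

For Sobolev maps of integer order, such formulae are due to Jerrard and Soner \cite{JS} and De Lellis \cite{DL}. The only earlier proof of Theorem \ref{thm:weak} known to us is the one in \cite{GO}. It approximates $u$ by smooth maps $u_k$ and has three parts. The formulae for $u_k$ come from the Brouwer degree and the $BV$ coarea formula. The convergence $u_k^a\to u^a$ comes from a logarithmic estimate, embedding theorems and uniform integrability. Finally, the maps $a\mapsto Ju_k^a$ are shown to form a Cauchy sequence in $L^1(\R^n;W^{-1,1})$ by following the level curves of an extension of $u$, with the help of Sard's theorem and Federer's coarea formula. Level sets of an extension also appear in the earlier work of Tu and Wu \cite[Theorems 1.4 and 1.6]{TW}, which builds on Hang and Lin \cite{HaLi}. Their formulae hold in all of $X$, but are stated with the boundary of a rectifiable current carried by a level set in place of $Ju^a/\omega_n$.

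We need none of these three parts. One application of the ordinary chain rule gives a finite measure $\mu$, depending on $u$ and $\psi$, with
\[
\langle J(F\circ u),\psi\rangle=\int_{\R^n}\det\nabla F\dd\mu\,.
\]
This may be viewed as the chain rule of \cite{TW} before slicing. Our observation is that this identity already determines $Ju^a$: if $F$ is a regularized radial projection with center $a$, its right hand side is $\omega_n$ times a mollification of $\mu$, evaluated at $a$. The regularization is then removed by dominated convergence.

The ingredients are known. Proposition \ref{prop:ext} is the extension formula of \cite{BN}, see also \cite{HaLi}; we include its proof. The regularization is the one commonly used to compute $J(x/|x|)=\omega_n\delta_0$. The majorant in Lemma \ref{lem:reg} comes from averaging over $a$, an idea of Federer and Fleming \cite{FF} and Hardt and Lin \cite{HL} that is used for fractional spaces in \cite{GO,Det}, among others.

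\subsection*{Plan of the paper}
Sections \ref{sec:def} and \ref{sec:weak} contain the complete proof of Theorem \ref{thm:weak}, including the construction of $J$. Theorems \ref{thm:strong} and \ref{thm:holder} are deduced in Sections \ref{sec:strong} and \ref{sec:holder}. The appendix proves the last claim of Remark \ref{rem:hyp} and is not used elsewhere.

\subsection*{Some notation}
We set $Q\coloneqq\Omega\times(0,1)$, with points $(x,t)$ and gradient $\tn=(\nabla,\partial_t)$. Traces are taken on $\Omega\times\{0\}$. The compactly supported Lipschitz functions are denoted by $\Lip_c$. We fix a radial mollifier $\eta$ supported in the unit ball of $\R^n$, and write $\eta_t\coloneqq t^{-n}\eta(\cdot/t)$; other kernels are rescaled in the same way. The symbol $\lesssim$ denotes an inequality up to a constant factor.

\section{Identity defining the distributional Jacobian}\label{sec:def}

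We use Gagliardo's trace theorem \cite{Gag}: for $1<r<\infty$, the trace maps $W^{1,r}(Q)$ boundedly onto $W^{1-1/r,r}(\Omega)$ and has a bounded linear right inverse.

An \emph{extension} of $v\in X$ is a map $V\in W^{1,n}(Q;\R^n)$ with trace $v$. An extension of $\psi\in\Lip_c(\Omega)$ is a function $\Psi\in\Lip_c(\Omega\times[0,1))$ with $\Psi(\cdot,0)=\psi$. For such a pair we set
\[
M(V,\Psi)\coloneqq-\det\tn(V_1,\dots,V_n,\Psi)\in L^1(Q)\,.
\]

\begin{proposition}\label{prop:ext}
The number $\int_QM(V,\Psi)$ depends only on $v$ and $\psi$. It is continuous in $v\in X$, it equals $\int_\Omega\psi\det\nabla v\dd x$ if $v\in C^1(\overline\Omega;\R^n)$, and
\begin{equation}\label{eq:bound}
\Big|\int_QM(V,\Psi)\Big|\leq C(\Omega)\,\|v\|_X^n\,\|\psi\|_{W^{1,\infty}}\,.
\end{equation}
\end{proposition}

\begin{proof}
Let $(V,\Psi)$ and $(V',\Psi')$ be two pairs of extensions. On $\Omega\times(-1,1)$ define $(Z,\Theta)(x,t)$ as $(V,\Psi)(x,t)$ for $t\geq0$ and as $(V',\Psi')(x,-t)$ for $t<0$. The traces match, so $Z\in W^{1,n}$ and $\Theta\in\Lip_c$. Since the reflection reverses orientation,
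\[
\int_QM(V',\Psi')-\int_QM(V,\Psi)=\int_{\Omega\times(-1,1)}\mathrm dZ_1\wedge\dots\wedge\mathrm dZ_n\wedge\mathrm d\Theta\,.
\]
For smooth $Z$ the integrand is $\pm\mathrm d(\Theta\,\mathrm dZ_1\wedge\dots\wedge\mathrm dZ_n)$, and the integral vanishes. By mollification it vanishes for every $Z\in W^{1,n}$.

We may therefore take $\Psi(x,t)=(1-2t)_+\psi(x)$. For $v\in C^1(\overline\Omega;\R^n)$, the choice $V(x,t)=v(x)$ gives $M(V,\Psi)=-\partial_t\Psi\det\nabla v$, with integral $\int_\Omega\psi\det\nabla v\dd x$. For general $v$, let $V$ be given by the right inverse of the trace. As $M$ is linear in each of $\tn V_1,\dots,\tn V_n$, H\"older's inequality yields \eqref{eq:bound} and the continuity in $v$.
\end{proof}

Hence the following definition agrees with the one by approximation in \cite{BN,GO}.

\begin{definition}
For $v\in X$ and $\psi\in\Lip_c(\Omega)$ with extensions $V$ and $\Psi$, we set
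\begin{equation}\label{eq:def}
\langle Jv,\psi\rangle\coloneqq\int_QM(V,\Psi)\,.
\end{equation}
\end{definition}

\section{Proof of the weak chain rule}\label{sec:weak}

For $\e>0$ and $a,b\in\R^n$ let
\[
P_\e(b)\coloneqq\frac b{\sqrt{|b|^2+\e^2}}\,,\qquad u^a_\e\coloneqq P_\e(u-a)\,.
\]

\begin{lemma}\label{lem:reg}
Let $u\in W^{s,p}(\Omega;\R^n)$ with $s,p$ as in Theorem \ref{thm:weak}. For almost every $a$ we have $u^a\in X$ and $u^a_\e\to u^a$ in $X$ as $\e\to0$. Moreover, $\sup_\e\|u^a_\e\|_X^n$ is bounded by a locally integrable function of $a$.
\end{lemma}

\begin{proof}
The assumptions on $s$ and $p$ allow us to fix $q$ with $\frac{n-1}s<q<\min(n,p)$. Then
\begin{equation}\label{eq:q}
\int_{\Omega\times\Omega}\frac{|u(x)-u(y)|^q}{|x-y|^{2n-1}}\dd x\dd y
=\int_{\Omega\times\Omega}\Big(\frac{|u(x)-u(y)|}{|x-y|^s}\Big)^q|x-y|^{sq-(n-1)}\frac{\mathrm dx\dd y}{|x-y|^n}<\infty
\end{equation}
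by H\"older's inequality: with respect to $|x-y|^{-n}\dd x\dd y$, the first factor is in $L^{p/q}$, and the second, a positive power of $|x-y|$, is in every $L^r$.

Nonzero vectors satisfy $\big|\frac\xi{|\xi|}-\frac\zeta{|\zeta|}\big|\leq2\min\big(1,\frac{|\xi-\zeta|}{|\xi|}\big)$. We apply this to $\xi=(u(x)-a,\e)$ and $\zeta=(u(y)-a,\e)$ in $\R^{n+1}$. Since $\min(1,\tau)^n\leq\tau^q$ for $\tau\geq0$, we get
\begin{equation}\label{eq:dom}
\frac{|u^a_\e(x)-u^a_\e(y)|^n}{|x-y|^{2n-1}}\leq\frac{2^n}{|u(x)-a|^q}\,\frac{|u(x)-u(y)|^q}{|x-y|^{2n-1}}\,.
\end{equation}
Let $G(a)$ be the integral of the right hand side over $\Omega\times\Omega$. As $q<n$, the integral $\int_{B(0,R)}|b-a|^{-q}\dd a$ is bounded uniformly in $b$ for each $R$. So $G\in L^1_\loc(\R^n)$ by \eqref{eq:q} and Fubini's theorem. Since $|u^a_\e|\leq1$, we have $\|u^a_\e\|_X^n\lesssim1+G(a)$.

For almost every $a$, we have $G(a)<\infty$ and the set $\{u=a\}$ is null. Then $u^a_\e\to u^a$ almost everywhere, and dominated convergence with the majorant \eqref{eq:dom} shows that $u^a\in X$ and $u^a_\e\to u^a$ in $X$.
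\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
The first assertion is contained in the lemma. Let $u\in X$ and $\psi\in\Lip_c(\Omega)$, and fix extensions $U$ and $\Psi$. Define a finite signed measure $\mu$ on $\R^n$ by
\begin{equation}\label{eq:mu}
\int_{\R^n}h\dd\mu\coloneqq\int_Qh(U)\,M(U,\Psi)\qquad\text{for bounded Borel functions }h\,.
\end{equation}
If $F\in C^1(\R^n;\R^n)$ is Lipschitz, then $F\circ U$ is an extension of $F\circ u$, and the chain rule in $W^{1,n}$ gives $M(F\circ U,\Psi)=\det\nabla F(U)\,M(U,\Psi)$. By \eqref{eq:def},
\begin{equation}\label{eq:key}
\langle J(F\circ u),\psi\rangle=\int_{\R^n}\det\nabla F\dd\mu\,.
\end{equation}

It remains to identify $\mu$. The map $P_1$ is a diffeomorphism of $\R^n$ onto the unit ball, so the even function
\[
\rho(b)\coloneqq\omega_n^{-1}\det\nabla P_1(b)=\omega_n^{-1}(1+|b|^2)^{-\frac n2-1}
\]
has integral one. Since $P_\e=P_1(\cdot/\e)$, we have $\det\nabla P_\e=\omega_n\rho_\e$. Thus \eqref{eq:key} with $F=P_\e(\cdot-a)$ reads
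\[
\frac1{\omega_n}\langle Ju^a_\e,\psi\rangle=(\rho_\e*\mu)(a)\,.
\]
Let $\e\to0$. The right hand side converges to $\mu$ in the sense of distributions. By Lemma \ref{lem:reg}, Proposition \ref{prop:ext} and dominated convergence, the left hand side converges to $\omega_n^{-1}\langle Ju^a,\psi\rangle$ in $L^1_\loc(\R^n)$. Therefore
\begin{equation}\label{eq:density}
\mu=\frac1{\omega_n}\langle Ju^a,\psi\rangle\dd a\,.
\end{equation}
The density is integrable because $\mu$ is finite. Inserting \eqref{eq:density} in \eqref{eq:key} gives (ii), and (i) is the case $F=\mathrm{id}$.

Finally, if $u$ is bounded, then $u\in X$ by \eqref{eq:q}. By truncation we may take $U$ bounded. Then $\mu$ has compact support, and \eqref{eq:key} holds for every $F\in C^1(\R^n;\R^n)$.
\end{proof}

\section{Proof of the strong chain rule}\label{sec:strong}

If $V\in W^{1,n+1}(Q;\R^n)$, then \eqref{eq:def} remains valid for every $\Psi\in W^{1,n+1}(Q)$ that has trace $\psi$ and compact support in $\Omega\times[0,1)$. To see this, repeat the reflection argument in Proposition \ref{prop:ext} with $V'=V$ and $\Psi'$ Lipschitz; now both $Z$ and $\Theta$ are in $W^{1,n+1}$.

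That the strong chain rule leads to the strong coarea formula is an idea of De Lellis \cite{DL}, whose result is quoted at this point in \cite{GO}. We obtain both directly from \eqref{eq:density}.

\begin{proof}[Proof of Theorem \ref{thm:strong}]
By the trace theorem, $u$ is the trace of some $U\in W^{1,n+1}(Q;\R^n)$. In particular $u\in X$, and Theorem \ref{thm:weak} applies. Let $\psi\in C^1_c(\Omega)$, and let $\Psi$ and $\mu$ be as in \eqref{eq:mu}. We claim that
\begin{equation}\label{eq:push}
\int_{\R^n}h\dd\mu=\int_\Omega h(u)\,\psi\dd Ju\qquad\text{for bounded Borel functions }h\,.
\end{equation}
Both sides define finite measures, so we may assume $h\in C^1_c(\R^n)$. Set $\Phi\coloneqq h(U)\Psi$. As $\tn(h\circ U)$ is a linear combination of the $\tn U_i$, we have $M(U,\Phi)=h(U)M(U,\Psi)$. The mollifications $\Phi_k\coloneqq\eta_{1/k}*\Phi$ in the variable $x$ converge to $\Phi$ in $W^{1,n+1}(Q)$. Their traces $\phi_k=\eta_{1/k}*(h(u)\psi)$ converge uniformly to $h(u)\psi$, since $u$ is continuous. Hence
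\[
\int_{\R^n}h\dd\mu=\lim_{k\to\infty}\int_QM(U,\Phi_k)=\lim_{k\to\infty}\langle Ju,\phi_k\rangle=\int_\Omega h(u)\,\psi\dd Ju\,,
\]
as claimed. Taking $h=\det\nabla F$ and using \eqref{eq:key} proves (ii).

Let $\nu$ be the image of $|Ju|$ under $u$, and $f$ the density of its absolutely continuous part. If $|\psi|\leq1$, then $|\mu|\leq\nu$ by \eqref{eq:push}, so $|\langle Ju^a,\psi\rangle|\leq\omega_nf(a)$ for almost every $a$ by \eqref{eq:density}. By \eqref{eq:bound}, the supremum defining $|Ju^a|_{TV}$ may be restricted to a fixed countable $C^1$-dense set of such $\psi$. Thus $|Ju^a|_{TV}$ is measurable in $a$, and
\[
\frac1{\omega_n}\int_{\R^n}|Ju^a|_{TV}\dd a\leq\int_{\R^n}f\dd a\leq|Ju|_{TV}\,.
\]
The opposite inequality follows from Theorem \ref{thm:weak}(i).
\end{proof}

\section{The chain rule for H\"older functions}\label{sec:holder}

Let $\psi_k\coloneqq\eta_{1/k}*\chi_E$. We define $\langle J(F\circ u),\chi_E\rangle$ as the limit of $\langle J(F\circ u),\psi_k\rangle$, and $a\mapsto\langle Ju^a,\chi_E\rangle$ as the limit in $L^1(\R^n)$ of the functions $g_k(a)\coloneqq\langle Ju^a,\psi_k\rangle$. This is consistent with \cite{GO}, where the second pairing is defined for Lipschitz sets $E$ and $a\notin u(\partial E)$, and equals the pointwise limit of $g_k(a)$.

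\begin{proof}[Proof of Theorem \ref{thm:holder}]
Formula \eqref{eq:chain} holds for $\psi_k$ when $k$ is large. By \eqref{eq:density} and the boundedness of $u$, the $g_k$ vanish almost everywhere outside a fixed ball. So it suffices to show that they form a Cauchy sequence in $L^1(\R^n)$.

Extend $u$ to a $C^{0,\alpha}$ map on $\R^n$ and set $U(\cdot,t)\coloneqq\eta_t*u$. Then $|\tn U|^n\lesssim t^{n(\alpha-1)}$, which is integrable on $(0,1)$. Fix $0<\delta<\min(1,\frac12\dist(E,\partial\Omega))$, and for $k,l>1/\delta$ extend $\phi\coloneqq\psi_k-\psi_l$ by $\Psi(\cdot,t)\coloneqq(1-t/\delta)_+\,\eta_t*\phi$. Letting the derivatives fall on either factor of the convolution, we find
\[
\|\tn\Psi(\cdot,t)\|_{L^1}\lesssim\min\big(\|\phi\|_{W^{1,1}},\,t^{-1}\|\phi\|_{L^1}\big)\,.
\]
Here $\|\phi\|_{W^{1,1}}$ is bounded independently of $k,l$, because $E$ has finite perimeter. By \eqref{eq:mu} and \eqref{eq:density},
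\[
\|g_k-g_l\|_{L^1}\leq\omega_n\int_Q|M(U,\Psi)|\lesssim\int_0^1t^{n(\alpha-1)}\min\big(1,\,t^{-1}\|\psi_k-\psi_l\|_{L^1}\big)\dd t\,,
\]
which tends to zero as $k,l\to\infty$ by dominated convergence.
\end{proof}

\appendix

\section{The weak chain rule without growth conditions}

The cases treated here lie outside the scope of the proof in \cite{GO}. We reduce them to the bounded case of Theorem \ref{thm:weak} by restricting to spheres. Radial test functions are used in a similar way by Hencl, Li, Mielec and Zhu \cite[Section 4]{HLMZ}.

\begin{proposition}
Let $u\in W^{s,p}(\Omega;\R^n)$ with $s,p$ as in Theorem \ref{thm:weak}, and let $F\in C^1(\R^n;\R^n)$. Suppose that $F\circ u\in X$, and that
\[
K\psi(a)\coloneqq\omega_n^{-1}\det\nabla F(a)\,\langle Ju^a,\psi\rangle
\]
is integrable over $\R^n$ for every $\psi\in C^1_c(\Omega)$. Then \eqref{eq:chain} holds for every $\psi\in C^1_c(\Omega)$.
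\end{proposition}

\begin{proof}
By \eqref{eq:bound} and the closed graph theorem, $\|K\psi\|_{L^1}\lesssim\|\psi\|_{C^1}$ for $\psi$ supported in a fixed compact set. Both sides of \eqref{eq:chain} are thus distributions of order at most one, and it suffices to compare their mollifications. So we may assume that $\psi$ is radial about a point $z$ and supported in $B(z,R)\Subset\Omega$ with $R<1$. Then $\psi$ has the form
\[
\psi_\theta\coloneqq\int_0^R\theta(r)\chi_{B(z,r)}\dd r\,,\qquad\theta\in L^\infty(0,R)\,.
\]
Extend $\psi_\theta$ to $Q$ radially about $(z,0)$. For $v\in X$ with extension $V$, polar coordinates in \eqref{eq:def} give
\begin{equation}\label{eq:polar}
\langle Jv,\psi_\theta\rangle=\int_0^R\theta(r)N_v(r)\dd r\,,\qquad N_v(r)\coloneqq\int_{H_r}\mathrm dV_1\wedge\dots\wedge\mathrm dV_n\,,
\end{equation}
where $H_r$ is the upper hemisphere over $B(z,r)$ and $N_v\in L^1(0,R)$. By smooth approximation and Fubini's theorem, for almost every $r$ the map $V|_{H_r}$ is in $W^{1,n}$ and has boundary values $v|_{\partial B(z,r)}$. By Stokes' theorem, $N_v(r)$ then depends only on these boundary values.

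If $\theta_j\to\theta$ boundedly almost everywhere, then $K\psi_{\theta_j}\to K\psi_\theta$ almost everywhere by \eqref{eq:polar}. Hence Fatou's lemma extends the estimate
\begin{equation}\label{eq:K}
\|K\psi_\theta\|_{L^1}\lesssim\|\theta\|_{L^\infty}
\end{equation}
from $\theta\in C_c(0,R)$ to all $\theta\in L^\infty(0,R)$.

For almost every $r$, the restriction of $u$ to $\partial B(z,r)$ is in $W^{s,p}$ (see e.g.\ \cite[Lemma 2.3]{HLMZ}), and so is bounded, as $sp>n-1$. The sets
\[
A_j\coloneqq\{r\in(0,R):|u|\leq j\text{ almost everywhere on }\partial B(z,r)\}
\]
therefore increase to a set of full measure. Let $\theta_j\coloneqq\theta\chi_{A_j}$, and let $u_j$ be the composition of $u$ with the nearest point projection onto $\overline{B(0,j)}$. Theorem \ref{thm:weak}, which we proved for Lipschitz test functions, applies to $u_j$, $F$ and $\psi_{\theta_j}$. Since $u_j=u$ on $\partial B(z,r)$ for $r\in A_j$, formula \eqref{eq:polar} lets us replace $u_j$ by $u$ on both sides:
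\[
\langle J(F\circ u),\psi_{\theta_j}\rangle=\int_{\R^n}K\psi_{\theta_j}\dd a\,.
\]
By \eqref{eq:polar}, the left hand side tends to $\langle J(F\circ u),\psi_\theta\rangle$. The differences $\theta_{j+1}-\theta_j$ are nonzero on disjoint sets. Applying \eqref{eq:K} to their finite sums with suitable signs, we get
\[
\sum_j\Big|\int_{\R^n}h\,(K\psi_{\theta_{j+1}}-K\psi_{\theta_j})\dd a\Big|\lesssim\|h\|_{L^\infty}\|\theta\|_{L^\infty}\qquad\text{for all }h\in L^\infty(\R^n)\,.
\]
As $L^1$ is weakly sequentially complete, $K\psi_{\theta_j}$ converges weakly in $L^1(\R^n)$, necessarily to its pointwise limit $K\psi_\theta$. In particular $\int K\psi_{\theta_j}\dd a\to\int K\psi_\theta\dd a$, which proves \eqref{eq:chain}.
\end{proof}

\end{document}
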